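\documentclass[oneside,letterpaper]{amsart}

\usepackage{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\providecommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\providecommand{\Z}{\mathbb{Z}}
\providecommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{The Threshold in the Rainbow Rado Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Loera, La Haye, Montejano, Oliveros and Rold\'an-Pensado characterized the systems $Ax=0$ that have a rainbow solution in every equinumerous coloring with enough colors. For every such system we find, up to a factor depending only on the number $d$ of variables, the number of colors that forces almost all solutions to be rainbow. Below this threshold some coloring has almost no rainbow solutions. We also show that color classes of density at most $1/(d^3\Delta^2)$ force a rainbow solution, where $\Delta$ is the largest maximal minor of $A$, and that the exponent $2$ is optimal. Finally, we determine the rainbow number of Fibonacci sequences up to an absolute constant factor.
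\end{abstract}

\maketitle

\section{Introduction}

A \emph{coloring} of $[N]=\{1,\dots,N\}$ is a partition of this set into \emph{color classes}. It is \emph{$n$-bounded} if no class has more than $n$ elements. A $k$-coloring of $[kn]$ is \emph{equinumerous} if each of its $k$ classes has exactly $n$ elements. A vector with entries in $[N]$ is \emph{rainbow} if no two of its entries have the same color.

Rado's Theorem \cite{rado} tells us which systems $Ax=0$ have a monochromatic solution in every finite coloring of the positive integers. Rainbow Ramsey Theory asks the opposite question, under the assumption that the color classes are small. The following notions are studied in \cite{fmr,dlmor}.

\begin{definition}
A rational matrix $A$ is \emph{rainbow partition $k$-regular} if, for every $n$, every equinumerous $k$-coloring of $[kn]$ admits a rainbow vector in $\ker(A)$. The least such $k$ is the \emph{rainbow number} $r(A)$. If all large $k$ have this property, then $A$ is \emph{rainbow regular}.
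\end{definition}

Throughout, $A$ has $d\ge2$ columns, $V\subseteq\R^d$ is its kernel, and
$$s=\dim V,\qquad \Lambda=V\cap\Z^d,\qquad P=V\cap[0,1]^d,\qquad \nu=\vol(P).$$
Volume in $V$ is normalized so that $\Lambda$ has covolume $1$. The elements of $S_N=V\cap[N]^d$ are called \emph{solutions}. Our starting point is the rainbow analogue of Rado's Theorem. The value of $C$ below is the one obtained in its proof.

\begin{theorem}[De Loera, La Haye, Montejano, Oliveros, Rold\'an-Pensado \cite{dlmor}]\label{thm:old}
The following are equivalent.
\begin{enumerate}[(a)]
\item $A$ is rainbow regular.
\item $V$ contains a positive vector, and deleting two columns never lowers the rank of $A$.
\item $V$ contains a positive vector, and $x\mapsto(x_i,x_j)$ maps $V$ onto $\R^2$ whenever $i\ne j$.
\end{enumerate}
If they hold and $C^2=\nu/\binom d2$, then for every $\varepsilon>0$ and all large $k$, each $k$-coloring of $[N]$ with classes of size at most $(C-\varepsilon)N/\sqrt k$ has a rainbow solution.
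\end{theorem}

Sharp quantitative results are known for particular systems. Three-term progressions and the Sidon equation have rainbow numbers $3$ and $4$ \cite{jlmnr,fmr}. Bounded colorings were studied for progressions in \cite{act,am} and for Schur triples in \cite{fjr}, where the extension to other equations is proposed. For $d$-term progressions the rainbow number is $\Theta(d^2\log d)$; the upper bound is due to Conlon, Fox and Sudakov \cite{cfs} and the lower bound to Geneson \cite{geneson}. The recent canonical Rado thresholds of \cite{lwwy} concern a different question, namely a fixed system in a sparse random set.

For a general matrix we know of no bound on the class sizes beyond Theorem \ref{thm:old}, and the volume $\nu$ can be far from the truth. We replace it by a parameter that looks at only two coordinates at a time.

\begin{definition}
Let $A$ be rainbow regular. For $i\neq j$ put
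\begin{align*}
m_{ij}&=\min\{u_j: u\in\Lambda,\ u_i=0,\ u_j>0\},\\
w_{ij}&=\max\{x_j-y_j: x,y\in P,\ x_i=y_i\}.
\end{align*}
Both are positive and finite by condition (c). The \emph{rigidity} of $A$ is
$$h(A)=\max_{i<j}\ \min\left\{\frac{m_{ij}}{w_{ij}},\frac{m_{ji}}{w_{ji}}\right\}.$$
\end{definition}

Once $x_i$ is known, the entry $x_j$ of a solution is confined to a progression of step $m_{ij}$ and length $w_{ij}N$. So $h(A)$ is large when some two entries nearly determine each other, whether by size or by congruences. It can be computed by linear programming and integer row reduction. Our main theorem shows that it is the right parameter for every matrix.

\begin{theorem}\label{thm:main}
Let $A$ be a rainbow regular matrix with $d$ columns.
\begin{enumerate}[(i)]
\item In every $n$-bounded coloring of $[N]$, the proportion of solutions that are not rainbow is at most
$$(1+o(1))\binom d2\min\left\{s\,h(A),\frac1\nu\right\}\frac nN.$$
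The term $o(1)$ tends to $0$ as $N\to\infty$, uniformly in $n$ and in the coloring.
\item For every $\varepsilon\in(0,1)$ there is a constant $K$, depending only on $d$ and $\varepsilon$, with the following property. If $k\le h(A)/K$ and $n$ is large, then in some equinumerous $k$-coloring of $[kn]$ the proportion of rainbow solutions is less than $\varepsilon$.
\item Suppose that $A$ has integer entries and independent rows, and let $\Delta$ be the largest absolute value of a maximal minor. If $N\ge d^3\Delta^2n$, then every $n$-bounded coloring of $[N]$ has a rainbow solution. If $A$ has one row, $N\ge d^3\Delta n$ suffices. In particular, $r(A)\le d^3\Delta^2$, and $r(A)\le d^3\Delta$ for one row.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) form a zero-one law for equinumerous $k$-colorings of long intervals. If $k\ge d^3h(A)/\varepsilon$, every such coloring makes all but an $\varepsilon$ fraction of the solutions rainbow. If $k\le h(A)/K$, some such coloring leaves less than an $\varepsilon$ fraction rainbow. We will also see that the factor $\binom d2s$ in (i) is optimal up to an absolute constant, and that neither exponent of $\Delta$ in (iii) can be lowered.

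Part (i) contains the last assertion of Theorem \ref{thm:old}. Indeed, if the largest class has $n$ elements then $k\ge N/n$, so the hypothesis there gives $n\le(C-\varepsilon)^2N$. The term $1/\nu$ comes from the argument of \cite{dlmor} with a more careful count of pairs; the new term is $s\,h(A)$. To see the difference, consider
\begin{equation}\label{eq:simplex}
\Delta(x_1+\dots+x_s)=x_{s+1},\qquad s\ge2.
\end{equation}
Here $1/\nu=s!\,\Delta^s$, while $h(A)=\Delta$. Thus, for fixed $s$, the admissible density of a class rises from order $\Delta^{-s}$ to order $\Delta^{-1}$. This is the true order, since a single class $\{z: z\le N/\Delta\}$ prevents all rainbow solutions.

Theorem \ref{thm:main} does not determine $r(A)$ for each individual matrix. Proposition \ref{prop:order} shows that the existence of one rainbow solution can depend on multiplicative orders modulo primes, so that ``less than $\varepsilon$'' in (ii) cannot be replaced by ``zero''. Also, for long arithmetic progressions the dependence on $d$ in \cite{cfs} is better than ours.

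In the graph setting, which \cite{cfs} treats for progressions, rigidity does govern existence. Given a graph on $[N]$, call a solution \emph{independent} if its entries are distinct and pairwise nonadjacent.

\begin{corollary}\label{cor:indep}
Let $A$ be rainbow regular and let $\delta<1/\big(\binom d2s\,h(A)\big)$. For large $N$, every graph on $[N]$ of maximum degree at most $\delta N$ has an independent solution. On the other hand, some graph on $[N]$ of maximum degree at most $2N/h(A)+2$ has none.
\end{corollary}

We also obtain an explicit form of the result on rainbow flows in \cite{dlmor}.

\begin{corollary}\label{cor:flow}
Let $G$ be a $3$-edge-connected graph with $e$ edges and at least two vertices, with any strongly connected orientation. If $N\ge e^3n$, then every $n$-bounded coloring of $[N]$ admits a rainbow flow on $G$ with values in $[N]$.
\end{corollary}

Section \ref{sec:proof} contains the proofs of these statements. In Section \ref{sec:examples} we close the exponential gap left in \cite{dlmor} for Fibonacci sequences, and we give the examples promised above.

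\section{Proof of Theorem \ref{thm:main} and its corollaries}\label{sec:proof}

In this section $A$ is rainbow regular, so $P$ has dimension $s\ge2$. All asymptotics are for fixed $A$ and $N\to\infty$. We use the standard fact that if $Q\subset V$ is a polytope, then a sublattice of $\Lambda$ of index $e$ has $(\vol(Q)/e+o(1))N^s$ points in $NQ$. This remains true if we remove the boundary of $NQ$ or pass to a neighborhood of bounded radius. In particular $|S_N|=(\nu+o(1))N^s$.

We begin with a classical inequality of convex geometry.

\begin{lemma}\label{lem:volume}
If $v\in P-P$ and $\theta\ge0$, then $\vol(P+[0,\theta]v)\le(1+s\theta)\nu$.
\end{lemma}

\begin{proof}
Adding the segment lengthens each chord of $P$ parallel to $v$ by $\theta|v|$, so the left side is an affine function of $\theta$. Write $v=p-p'$ with $p,p'\in P$. Then $P+[0,\theta]v\subseteq(1+\theta)P-\theta p'$. Hence this affine function is at most $(1+\theta)^s\nu$, with equality at $\theta=0$, and its slope is at most $s\nu$.
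\end{proof}

\begin{lemma}\label{lem:pair}
Fix $i\ne j$, and assign to each $z\in[N]$ a set $D(z)$ of at most $n$ integers. The proportion of $x\in S_N$ with $x_j\in D(x_i)$ is at most
$$(1+o(1))\min\left\{\frac{s\,m_{ij}}{w_{ij}},\frac1\nu\right\}\frac nN,$$
uniformly in $n$ and in the sets $D(z)$.
\end{lemma}

\begin{proof}
Call these solutions \emph{bad}. The coordinates $x_i,x_j$ can be completed to a set of $s$ coordinates that determine $x\in V$. So there are at most $N\cdot n\cdot N^{s-2}$ bad solutions, which gives the bound involving $\nu$.

Write $m=m_{ij}$ and $w=w_{ij}$. Choose $u\in\Lambda$ and $v\in P-P$ with $u_i=v_i=0$, $u_j=m$ and $v_j=w$. The subspace $V_0=\{x\in V:x_i=x_j=0\}$ is rational, so all its points are within some fixed distance $\rho$ of $\Lambda\cap V_0$. For each integer $t$ the vector $(tm/w)v-tu$ lies in $V_0$. Hence there is $z^t\in\Lambda$, within distance $\rho$ of $(tm/w)v$, such that $z^t_i=0$ and $z^t_j=tm$.

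Fix $\theta>0$, and consider the pairs $(x,t)$ with $x$ bad and $0\le t\le\theta wN/m$. For each such pair, $y=x+z^t$ is a point of $\Lambda$ within distance $\rho$ of $N(P+[0,\theta]v)$. By Lemma \ref{lem:volume} there are at most $(1+s\theta+o(1))|S_N|$ such points. Given $y$, we must have $y_j-tm\in D(y_i)$. This leaves at most $n$ values of $t$, and each of them determines $x$.

Every bad $x$ belongs to at least $\theta wN/m$ pairs. Therefore the proportion of bad solutions is at most
$$\frac{n(1+s\theta+o(1))}{\theta wN/m}=\left(s+\frac1\theta+o(1)\right)\frac mw\cdot\frac nN.$$
Since $\theta$ can be arbitrarily large, the lemma follows.
\end{proof}

We turn to the construction for part (ii). Put $h=h(A)$ and fix a pair $i,j$ attaining the maximum in its definition. For a solution $x$ write $X=x_i$ and $Y=x_j$. Let $\ell_1,\ell_2$ be the maxima of $x_i,x_j$ on $P$, and let $g_1\Z,g_2\Z$ be their sets of values on $\Lambda$, with $g_1,g_2>0$. The next lemma turns rigidity into a congruence and an approximate proportionality.

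\begin{lemma}\label{lem:shape}
There are coprime integers $q\ge1$ and $\mu$, and a real number $\eta>0$, such that every $x\in S_N$ satisfies
\begin{equation}\label{eq:relation}
\frac Y{g_2}\equiv\mu\frac X{g_1}\pmod q,\qquad \left|\frac Y{\ell_2N}-\frac X{\ell_1N}\right|\le\eta,
\end{equation}
and such that
\begin{equation}\label{eq:thin}
\frac{\eta\,\ell_r}{g_rq}\le\frac2h\qquad\text{for }r=1,2.
\end{equation}
\end{lemma}

\begin{proof}
The lattice $\{(x_i/g_1,x_j/g_2):x\in\Lambda\}$ has rank two and projects onto $\Z$ in each coordinate. So it has a basis $(1,\mu),(0,q)$ with $q\ge1$ and $\gcd(\mu,q)=1$. This gives the congruence, and it shows that $m_{ij}=g_2q$ and $m_{ji}=g_1q$.

The convex set $R=\{(x_i/\ell_1,x_j/\ell_2):x\in P\}\subseteq[0,1]^2$ contains the origin and points of the form $(1,t)$ and $(t',1)$. Let $\eta$ be the maximum of $|\zeta-\xi|$ over $(\xi,\zeta)\in R$. It is positive because $R$ is two-dimensional, and \eqref{eq:relation} holds.

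The longest vertical chord of $R$ has length $\omega=w_{ij}/\ell_2$. If $(\xi,\zeta)\in R$, then also $(\xi,t\xi)\in R$, so $|\zeta-t\xi|\le\omega$. Applying this to $(t',1)$ gives $1-t\le1-tt'\le\omega$. Hence $|\zeta-\xi|\le2\omega$ throughout $R$, and
$$\eta\le\frac{2w_{ij}}{\ell_2}\le\frac{2m_{ij}}{h\ell_2}=\frac{2g_2q}{h\ell_2}.$$
Horizontal chords give the inequality for $r=1$ in the same way.
\end{proof}

We want $X$ and $Y$ to share a color. The difficulty is that one integer may be $X$ in some solutions and $Y$ in others, which links the integers into long chains. We cut these chains at random using minimum hashing, a device due to Broder \cite{broder}.

\begin{lemma}\label{lem:coloring}
Let $L\ge2$ be an integer, $H=sL$ and $K=2L^4H^{3L+1}$. There is a random coloring of $[N]$ whose classes always have at most $KN/(Lh)+L$ elements, such that for an independent uniformly random $x\in S_N$, the entries $X$ and $Y$ have different colors with probability at most $3/L+o(1)$.
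\end{lemma}

\begin{proof}
Write $g_1=ga$ and $g_2=gb$ with $g=\gcd(g_1,g_2)$, and let $\lambda=\ell_2/\ell_1$. Choose $\theta\in[0,1)$ uniformly at random. For all real $\alpha,\beta$, the probability that $\floor{\alpha+\theta}\ne\floor{\beta+\theta}$ is at most $|\alpha-\beta|$. Below, any integer that is not assigned a color forms a class by itself.

\smallskip
\noindent\emph{Case 1: $\max\{a,b,\lambda,1/\lambda\}>H$.}
Exchanging $i$ and $j$ if necessary, we may assume that $a>H$ or $\lambda>H$. Let $U_r=g_r\Z\cap[1,\ell_rN]$ for $r=1,2$, so that $X\in U_1$ and $Y\in U_2$. We claim that
\begin{equation}\label{eq:rare}
\Pr(Y\in U_1)\le1/L+o(1).
\end{equation}
If $a>H$, note that $Y\in U_1$ forces $a$ to divide $Y/g_2$. This condition defines a sublattice of index $a$ in $\Lambda$, so \eqref{eq:rare} holds. If $\lambda>H$, choose $p\in P$ with $p_j=\ell_2$. On the subset $\lambda^{-1}p+(1-\lambda^{-1})P$ of $P$ we have $x_j\ge\ell_1$, and its volume is at least $(1-s/\lambda)\nu$. Thus $\Pr(Y\le\ell_1N)\le s/\lambda+o(1)$, and \eqref{eq:rare} holds again.

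Give $z$ the color
\begin{align*}
&\left(\floor{\frac z{L\eta\ell_1N}+\theta},\ \frac{\mu z}{g_1}\bmod q\right)&&\text{if }z\in U_1,\\
&\left(\floor{\frac z{L\eta\ell_2N}+\theta},\ \frac z{g_2}\bmod q\right)&&\text{if }z\in U_2\setminus U_1.
\end{align*}
By \eqref{eq:thin}, each of the two rules uses a given color at most $2LN/h+1$ times, so the class sizes are as required. By \eqref{eq:relation}, for each solution with $Y\notin U_1$ the colors of $X$ and $Y$ differ with probability at most $1/L$. Together with \eqref{eq:rare}, this settles the case.

\smallskip
\noindent\emph{Case 2: $\max\{a,b,\lambda,1/\lambda\}\le H$.}
From \eqref{eq:relation} we get
\begin{equation}\label{eq:step}
a\frac Yg\equiv\mu b\frac Xg\pmod q,\qquad|Y-\lambda X|\le\eta\ell_2N.
\end{equation}
Put $W=L^2H^L\eta\ell_2N$. For $z\in g\Z\cap[N]$ and $0\le t<L$ define the label
$$f_t(z)=\left(\floor{\frac{\lambda^tz}W+\theta},\ a^{L-t}(\mu b)^t\frac zg\bmod q\right).$$
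Fix a solution and let $0\le t\le L-2$. By \eqref{eq:step}, the labels $f_t(Y)$ and $f_{t+1}(X)$ have the same second entry, and their first entries differ with probability at most $L^{-2}$. So with probability at least $1-1/L$,
\begin{equation}\label{eq:shift}
f_t(Y)=f_{t+1}(X)\qquad\text{for all }0\le t\le L-2.
\end{equation}

Let $E(z)$ be the set of pairs $(f,r)$ such that $r\ge1$ and the label $f$ occurs at least $r$ times among $f_0(z),\dots,f_{L-1}(z)$. Then $|E(z)|=L$. Put a uniformly random linear order on the union of all the sets $E(z)$, and color $z$ with the first element of $E(z)$.

If \eqref{eq:shift} holds, then $|E(X)\cap E(Y)|\ge L-1$ and $|E(X)\cup E(Y)|\le L+1$. The first element of the union then lies in the intersection with probability at least $1-2/L$, and in that event $X$ and $Y$ have the same color. So their colors differ with probability at most $3/L$.

It remains to bound the classes. Fix $f$ and $t$. The equation $f_t(z)=f$ confines $z/g$ to an interval of length at most $WH^L/g$. It also confines $z/g$ to one residue class modulo $q/\gcd(q,a^{L-t}b^t)$, and this modulus is at least $q/H^L$. Since $g\ge g_2/H$, inequality \eqref{eq:thin} shows that the number of such $z$ is at most
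$$\frac{WH^{2L}}{gq}+1\le L^2H^{3L+1}\frac{\eta\ell_2N}{g_2q}+1\le\frac{2L^2H^{3L+1}N}h+1.$$
An integer of color $(f,r)$ satisfies $f_t(z)=f$ for one of the $L$ values of $t$. Hence each class has at most $KN/(Lh)+L$ elements.
\end{proof}

We can now prove the main theorem. As in \cite{jlmnr,dlmor}, parts (i) and (iii) end with a union bound over pairs of coordinates.

\begin{proof}[Proof of Theorem \ref{thm:main}]\mbox{}

\noindent\emph{(i):}
Let $D(z)$ be the color class of $z$. Order each of the $\binom d2$ pairs of indices so that $m_{ij}/w_{ij}\le h(A)$, apply Lemma \ref{lem:pair}, and add the resulting bounds.

\smallskip
\noindent\emph{(ii):}
Take $L=\lceil5/\varepsilon\rceil$ and $K$ as in Lemma \ref{lem:coloring}. Since $s\le d$, this $K$ is bounded in terms of $d$ and $\varepsilon$. Let $k\le h/K$ and $N=kn$. The classes of the random coloring in the lemma have at most $n/L+L$ elements.

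Arrange $[N]$ around a cycle so that each class is consecutive. Starting at a uniformly random position, cut the cycle into $k$ runs of length $n$. These runs form an equinumerous $k$-coloring. A given old class is split with probability at most $1/L+L/n$. So for a random solution, $X$ and $Y$ lie in different runs with probability at most $4/L+o(1)$, which is less than $\varepsilon$ for large $n$. Some outcome therefore has less than an $\varepsilon$ fraction of rainbow solutions.

\smallskip
\noindent\emph{(iii):}
The cone $V\cap\R_{\ge0}^d$ is pointed and has dimension $s$, so it has $s$ linearly independent extreme rays. The support of an extreme ray is a minimal dependent set of columns of $A$. By Cramer's rule, these rays are spanned by integer vectors $u^1,\dots,u^s$ with entries between $0$ and $\Delta$. As they span $V$, each coordinate is positive in at least one of them.

Let $M=d(d-1)\Delta n$. Choose $c_1,\dots,c_s\in[M]$ independently and uniformly, and put $x=\sum_tc_tu^t$. Since $s\Delta M\le N$, we have $x\in S_N$.

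Fix $i<j$. By condition (c) there are $t\neq t'$ such that $(u^t_i,u^t_j)$ and $(u^{t'}_i,u^{t'}_j)$ are linearly independent. Condition on all the coefficients except $c_t$ and $c_{t'}$. The $M^2$ remaining choices give distinct pairs $(x_i,x_j)$, and $x_i$ takes at most $2\Delta(M-1)+1<2\Delta M$ values. For each value of $x_i$, at most $n$ values of $x_j$ have the same color. So $x_i$ and $x_j$ share a color with probability less than $2\Delta n/M=1/\binom d2$. Hence $x$ is rainbow with positive probability.

Now let $A=(a_1\ \cdots\ a_d)$, and let $e_1,\dots,e_d$ be the standard basis of $\R^d$. This time we use the kernel vectors $e_i$ for $a_i=0$, and $|a_l|e_i+|a_i|e_l$ for $a_i>0>a_l$. By condition (b), $A$ has at least three nonzero entries and both signs occur. So each coordinate is positive in at least one and at most $d-1$ of these vectors.

Moreover, for any $i\ne j$, one of the vectors is nonzero in exactly one of the positions $i,j$. This is clear if $a_ia_j=0$. Otherwise there is $l\notin\{i,j\}$ such that $a_l$ has sign opposite to $a_i$ or to $a_j$, and we use the corresponding vector.

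Let $x$ be a combination of all these vectors with independent uniform coefficients in $[M]$, where now $M=\binom d2n+1$. Its entries are at most $(d-1)\Delta M\le d^3\Delta n\le N$. Varying only the coefficient of the vector just found, we see that $x_i$ and $x_j$ share a color with probability at most $n/M<1/\binom d2$. Again $x$ is rainbow with positive probability.
\end{proof}

The two corollaries follow quickly.

\begin{proof}[Proof of Corollary \ref{cor:indep}]
For the first claim, repeat the proof of part (i) with $D(z)$ equal to the closed neighborhood of $z$. For the second, take a pair $i,j$ attaining $h(A)$, and join $x_i$ to $x_j$ for every solution with $x_i\ne x_j$. No solution is independent. Given $x_i$, there are at most $w_{ij}N/m_{ij}+1\le N/h(A)+1$ possible values of $x_j$. The same holds with $i$ and $j$ exchanged, which gives the degree bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flow}]
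Let $A$ be the incidence matrix of the oriented graph with one row deleted. Its rows are independent, its kernel is the space of flows, and $\Delta=1$ by total unimodularity. Every edge lies on a directed cycle, so there is a positive flow. Deleting two edges leaves $G$ connected and therefore preserves the rank. Thus $A$ is rainbow regular, and Theorem \ref{thm:main}(iii) applies.
\end{proof}

\section{Examples}\label{sec:examples}

Let $A_d$ be the matrix of the system $x_{i+2}=x_i+x_{i+1}$, $1\le i\le d-2$. Write $F_0=0$, $F_1=1,\dots$ for the Fibonacci numbers and $\varphi$ for the golden ratio. It was shown in \cite{dlmor} that $A_d$ is rainbow regular and that, for $d>3$,
$$F_{d+1}\le r(A_d)\le(d^2-d+1)F_{d-1}F_{d-2}.$$
We improve both bounds and find that $r(A_d)=\Theta(\varphi^{2d})$.

\begin{theorem}\label{thm:fib}
For $d\ge5$ we have $\frac1{16}F_{d-1}F_{d-2}<r(A_d)\le19F_{d-1}F_{d-2}$.
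\end{theorem}

\begin{proof}
Every solution satisfies $x_i=F_{i-2}x_1+F_{i-1}x_2$ for $i\ge2$.

For the lower bound, let $k\le F_{d-1}F_{d-2}/16$ and $N=kn$. Place each $z\in[N]$ at the point $\log_\varphi z$ of the circle $\R/\Z$. These points are distinct, because $\varphi^t$ is irrational for every integer $t\ne0$. Cut them, in cyclic order, into $k$ runs of $n$ points, and use the runs as color classes. We show that for large $n$ the entries $x_{d-2},x_{d-1},x_d$ of a solution receive at most two colors.

Both $x_{d-1}/x_{d-2}$ and $\varphi$ lie between $F_{d-3}/F_{d-4}$ and $F_{d-2}/F_{d-3}$. By Cassini's identity, the larger of these two fractions is $1+1/Q$ times the smaller, where
$$Q=\min\{F_{d-3}^2,\,F_{d-4}F_{d-2}\}\ge\tfrac16F_{d-1}F_{d-2}.$$
The inequality follows from $F_{d-2}\le2F_{d-3}$, $F_{d-1}\le3F_{d-3}$ and $F_{d-1}\le5F_{d-4}$.

Put $y_i=\varphi^{-i}x_i$. Then $y_{d-2}$ and $y_{d-1}$ lie in an interval $I=[y,(1+1/Q)y]$. So does their convex combination $y_d=\varphi^{-1}y_{d-1}+\varphi^{-2}y_{d-2}$. Hence the three entries lie on the arc $\log_\varphi I$.

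The integers on this arc are the elements of $[N]$ in $\bigcup_{t\in\Z}\varphi^tI$. Only $O(\log N)$ of these intervals meet $[1,N]$, uniformly in $y$, and their total length is at most $(N/Q)\sum_{t\ge0}\varphi^{-t}=\varphi^2N/Q$. For large $n$ the arc therefore contains at most
$$\frac{6\varphi^2}{16}\,n+O(\log N)<n$$
points, and so it meets at most two runs.

For the upper bound, let $k=19F_{d-1}F_{d-2}$ and $N=kn$, with $n$ arbitrary. Solutions correspond to positive integer pairs with $F_{d-2}x_1+F_{d-1}x_2\le N$. By Pick's theorem, or the count in \cite{dlmor}, their number is
$$\frac{19n}2(N-F_d+1)>9nN,$$
where we used $F_d\le F_{d-1}F_{d-2}\le N/19$.

We have $x_1\le N/F_{d-2}$. For $1\le t\le d-2$ we also have
$$N\ge x_d=F_{t-1}x_{d-t}+F_tx_{d-t+1}\ge F_{t+1}x_{d-t}\ge\varphi^{t-1}x_{d-t}.$$
Any two entries determine a solution. So for $i<j$, the number of solutions in which $x_i$ and $x_j$ share a color is at most $n$ times the largest possible value of $x_i$. Summing over all pairs, the number of solutions that are not rainbow is at most
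$$nN\Big(\frac{d-1}{F_{d-2}}+\sum_{t\ge1}t\varphi^{1-t}\Big)\le(2+\varphi^4)nN<9nN.$$
Hence a rainbow solution exists.
\end{proof}

The lower bound used only the last three entries. This lets us keep the size of the matrix fixed.

\begin{corollary}
Neither exponent of $\Delta$ in Theorem \ref{thm:main}(iii) can be lowered, even for $3\times5$ and $1\times3$ matrices respectively.
\end{corollary}

\begin{proof}
For $t\ge5$ consider
$$B_t=\begin{pmatrix}
F_{t-4}&F_{t-3}&-1&0&0\\
F_{t-3}&F_{t-2}&0&-1&0\\
F_{t-2}&F_{t-1}&0&0&-1
\end{pmatrix}.$$
Its kernel consists of the vectors $(x_1,x_2,x_{t-2},x_{t-1},x_t)$ with $x\in\ker(A_t)$. Up to sign, each maximal minor is $1$ or an entry of the first two columns. So $B_t$ is rainbow regular and $\Delta=F_{t-1}$. The coloring in Theorem \ref{thm:fib} gives $r(B_t)>F_{t-1}F_{t-2}/16\ge\Delta^2/32$.

For $A=\begin{pmatrix}\Delta&\Delta&-1\end{pmatrix}$ and $k\le\Delta$, color $[kn]$ by $k$ intervals of length $n$. Every solution has $x_1,x_2\le n$, so $r(A)>\Delta$.
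\end{proof}

Intervals also show that the factor $\binom d2s$ in Theorem \ref{thm:main}(i) has the right order. Take \eqref{eq:simplex} with $\Delta=1$, so that $h(A)=1$ and $d=s+1$, and color $[kn]$ by $k$ equal intervals. As $n\to\infty$, the pair $(x_1,x_2)/(kn)$ has limiting density $s(s-1)(1-\xi-\zeta)^{s-2}$ on the standard triangle. So for large $k$, the entries $x_1$ and $x_2$ share a color with probability asymptotic to
$$\frac1k\int_0^{1/2}s(s-1)(1-2\xi)^{s-2}\,d\xi=\frac s{2k}.$$
The same holds for each pair among $x_1,\dots,x_s$, and two different such pairs are both monochromatic with probability $O_s(k^{-2})$. Thus the proportion of solutions that are not rainbow is at least $\big(\binom s2\frac s2-o(1)\big)/k$ as $k\to\infty$.

Our last example separates the existence of one rainbow solution from the threshold for almost all of them.

\begin{proposition}\label{prop:order}
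Let $p$ be a prime, let $1\le\gamma<p$ have multiplicative order $e$ modulo $p$, and let $A$ be the matrix of the equation
$$x_1-\gamma x_2=p(x_3+x_4-x_5-x_6).$$
Then $h(A)\ge p$, and some $e\lceil N/p\rceil$-bounded coloring of $[N]$ has no rainbow solution. If $N$ is large and $n<\min\{e\floor{N/p},N/100\}$, then every $n$-bounded coloring of $[N]$ has a rainbow solution.
\end{proposition}

\begin{proof}
We have $m_{12}=m_{21}=p$ and $w_{12},w_{21}\le1$, so $h(A)\ge p$. Color each integer by the orbit of its residue under multiplication by $\gamma$. This coloring is $e\lceil N/p\rceil$-bounded, and $x_1,x_2$ always share a color.

Now take an $n$-bounded coloring with $n$ as in the statement. At least $e\floor{N/p}$ elements of $[N]$ are congruent to powers of $\gamma$, and they form a connected graph under the relation $x_1\equiv\gamma x_2\pmod p$. So some pair $x_1,x_2$ in this relation has two different colors.

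The integer $t=(x_1-\gamma x_2)/p$ satisfies $|t|<N$. Hence $x_3+x_4-x_5-x_6=t$ has at least $(1/6-o(1))N^3$ solutions in $[N]^4$. At most $6nN^2$ of them repeat a color, and at most $8nN^2$ use the color of $x_1$ or $x_2$. Since $14nN^2<0.14N^3$, one of them completes $x_1,x_2$ to a rainbow solution.
\end{proof}

In particular, if $\gamma$ is a primitive root, then classes of density below $1/100$ force a rainbow solution for large $N$, although $h(A)$ is arbitrarily large.

\end{document}
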